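\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\AS{{\mathfrak S}}
\newcommand\BS{{\mathfrak B}}
\newcommand\CS{{\mathfrak C}}
\newcommand\DS{{\mathfrak D}}
\newcommand\FS{{\mathfrak F}}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\ep{\epsilon}
\newcommand\om{{\varpi}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of the skew tableau formulas]
{An elementary proof of the tableau formulas for skew Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Tamvakis's tableau formulas for the
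double skew Schubert polynomials of the classical groups. The original
proof quotes formulas for skew Stanley functions which come from the
Pieri and Giambelli rules for isotropic Grassmannians. We replace that
theory by a local rule for the action of a simple reflection on a
$k$-strict partition. A single argument covers types C and D, and
types A and B follow from type C.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A Weyl group element is {\em skew} if it is the left factor in a
reduced factorization of a Grassmannian element. Tamvakis \cite{T4}
expressed the double Schubert polynomial \cite{LS, BH, IMN} of any
skew element, in each classical Lie type, as a sum over fillings of a
skew Young diagram. Our purpose is to derive his formulas directly
from the nilCoxeter definition of the polynomials.

In type A, the skew elements are the $321$-avoiding permutations,
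whose Schubert polynomials were studied in \cite{BJS, CYY}. The
difficulty lies in the other types, where skew elements need not be
fully commutative, and the tableaux are built from {\em $k$-horizontal
strips} weighted by powers of $2$. The proof in \cite{T4} obtains
these strips and weights by quoting the tableau formulas for skew
Stanley functions \cite[Thm.\ 6]{T1} and \cite[Thm.\ 4]{T3}. Those
theorems rest on the Pieri rules of \cite{BKT1}, on the raising
operator calculus for theta and eta polynomials of \cite{BKT2, BKT3},
and on the mirror identities of \cite{T1, T3}, with a separate
development for type D. The sequel \cite{T5} also appeals to \cite{T1}
for the strips and their weights.

None of these results is used here. We show that a simple reflection
acts on a $k$-strict diagram by a {\em move} which inspects three
adjacent columns and adds one box. The rule is the same in types C and
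D. The strips are then exactly the shapes which can be built by moves
that travel once from right to left and once back (Lemma
\ref{sweeplem}), and the exponent of $2$ counts the intervals of
columns visited. The formulas quoted in \cite{T4} come out as the
special case $X=Y=0$. Besides the definitions and the standard
indexing of Grassmannian elements by partitions, we assume only basic
facts about reduced words and the symmetry of Stanley functions. We
also correct a misplaced absolute value sign in the type D statement
(Remark \ref{misprint}).

Several ingredients have earlier sources. The expansion of a
nilCoxeter product over chains of partitions, and the idea of bounding
a tableau entry by following one value of the permutation, are from
\cite{T4}. That paper also lists the ways in which a simple reflection
can lengthen a Grassmannian element, and remarks, without giving an
argument, that the link between $k$-horizontal strips and unimodal
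words can be checked directly. Operators which add boxes to diagrams
are familiar in type A \cite{FG} and for strict partitions \cite{IN}.
Powers of $2$ counting the components of a support occur in the affine
Stanley functions of \cite{LSS, P}. What we add is the uniform rule
for moves and the resulting proof of Proposition \ref{onevar}.

Section \ref{prelims} recalls the Schubert polynomials and computes
the coefficients of one nilCoxeter product. Section \ref{CD} proves
the tableau formula in types C and D, and Section \ref{typeA} deduces
the one in type A.

\section{Weyl groups and the nilCoxeter algebra}
\label{prelims}

Let $W_n$ be the group of signed permutations of $\{1,\ldots,n\}$,
with generators $s_a=(a,a+1)$ for $1\leq a<n$ and $s_0$, which changes
the sign of $1$. This is the Weyl group of types B and C. The Weyl
group $\wt{W}_n$ of type D consists of the elements with an even
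number of negative entries, and has generators $s_\Box:=s_0s_1s_0$ and
$s_1,\ldots,s_{n-1}$. Conjugation by $s_0$ exchanges $s_\Box$ with
$s_1$ and fixes the other generators of $\wt{W}_n$. We call the
indices of the generators {\em letters}, write $v_i=v(i)$, and embed
each group in the next by adding a fixed point. By \cite[Ch.\ 8]{BB},
for $a\geq 1$ we have $\ell(s_av)>\ell(v)$ if and only if
$v^{-1}(a)<v^{-1}(a+1)$, while $\ell(s_0v)>\ell(v)$ in $W_n$ if and
only if $v^{-1}(1)>0$. All reduced words of an element use the same
set of letters.

The nilCoxeter algebra of either group has a $\Z$-basis $\{\xi_w\}$,
with $\xi_u\xi_v=\xi_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$ and
$\xi_u\xi_v=0$ otherwise. Write $\xi_a$ for $\xi_{s_a}$, and
$\langle\alpha,w\rangle$ for the coefficient of $\xi_w$ in $\alpha$.
Set
\begin{gather*}
A_p(t):=(1+t\xi_{n-1})\cdots(1+t\xi_p), \qquad
\tilde{A}_p(t):=(1-t\xi_p)\cdots(1-t\xi_{n-1}), \\
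G(t):=\begin{cases}
A_1(t)\,(1+t\xi_0)^2\,\tilde{A}_1(-t) & \text{in type C}, \\
A_2(t)\,(1+t\xi_1)(1+t\xi_\Box)\,\tilde{A}_2(-t) & \text{in type D}.
\end{cases}
\end{gather*}
Then $G(t)G(t')=G(t')G(t)$, which expresses the symmetry of the
Stanley functions \cite{FK, La}. We need this only in order to write
$G(Z):=G(z_1)G(z_2)\cdots$ as $\cdots G(z_2)G(z_1)$. Following
\cite{FS, FK, La, T2}, define
\begin{equation}
\label{def}
\FS_w(Z;X,Y):=\left\langle \tilde{A}_{n-1}(y_{n-1})\cdots\tilde{A}_1(y_1)\,
G(Z)\,A_1(x_1)\cdots A_{n-1}(x_{n-1}),\,w\right\rangle.
\end{equation}
This is the double Schubert polynomial $\CS_w$ in type C and $\DS_w$
in type D. In type A we have $\AS_\om(X,Y)=\CS_\om(0;X,Y)$ for $\om\in
S_n$. In type B we have $\BS_w=2^{-s(w)}\CS_w$, where $s(w)$ is the
number of negative entries of $w$, so no separate treatment is needed.

Let $\supp(w)$ be the set of letters in a reduced word for $w$, with
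$\Box$ read as $1$. Let $e(w)$ be the number of maximal intervals of
integers in $\supp(w)$, where in type D an interval containing $1$ is
not counted.

\begin{lemma}
\label{powerlem}
The coefficient $\langle G(t),w\rangle$ is either zero or
$2^{e(w)}t^{\ell(w)}$.
\end{lemma}
\begin{proof}
This is clear for $W_1$ and $\wt{W}_2$. In passing from $n$ to $n+1$,
each term $\xi_u$ of $G(t)$ is replaced by
$(1+t\xi_n)\xi_u(1+t\xi_n)$. Put $s:=s_n$. If $u(n)=n$, that is,
$n-1\notin\supp(u)$, this product is $\xi_u+2t\xi_{su}$, and
$e(su)=e(u)+1$. Otherwise its terms are among $\xi_u$, $t\xi_{su}$,
$t\xi_{us}$, $t^2\xi_{sus}$, and the value of $e$ does not change.

It remains to see that no $w$ is produced twice. Consider the four
properties
\[
w(n+1)=n+1, \qquad w(n+1)=n, \qquad w(n)=n+1, \qquad w(n)=n.
\]
If $u(n)\neq n$, then $u$, $su$, $us$, $sus$ have only the first,
second, third, and fourth property, respectively. If $u(n)=n$, then
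$u$ has the first and fourth, and $su$ the second and third. Thus $w$
determines its form, and hence $u$.
\end{proof}

\section{Tableau formula in types C and D}
\label{CD}

\subsection{Grassmannian elements and moves}

In type C, fix $k\geq 0$ and put $\ka:=k+1$. In type D, fix $k\geq 1$
and put $\ka:=k$. An element $v$ is {\em Grassmannian} if
$v_{k+1}<v_{k+2}<\cdots$ and
\[
0<v_1<\cdots<v_k \ \ \text{(type C)}, \qquad
|v_1|<v_2<\cdots<v_k \ \ \text{(type D)}.
\]
These conditions only forbid certain right descents, so they pass to
the right factor in any reduced factorization of $v$.

A partition is {\em $k$-strict} if its parts greater than $k$ are
distinct, and $\ell_k(\nu)$ is the number of such parts of $\nu$. In
type D, a $k$-strict partition $\nu$ comes with a label $\type(\nu)$,
which is $1$ or $2$ if $k$ is a part of $\nu$, and $0$ otherwise. In
type C we set $\type(\nu):=0$. The standard bijection between
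Grassmannian elements $v=w_\nu$ and (typed) $k$-strict partitions
$\nu$ is given by
\begin{equation}
\label{shape}
\nu_i=\begin{cases}
\ka-1+|v_{k+i}| & \text{if $v_{k+i}<0$}, \\
\#\{j\leq k\,:\,|v_j|>v_{k+i}\} & \text{if $v_{k+i}>0$},
\end{cases}
\end{equation}
where in type D, $\type(\nu)$ is $0$, $1$, or $2$ according as
$|v_1|=1$, $v_1>1$, or $v_1<-1$. See \cite[Sec.\ 6.1]{BKT2},
\cite[Sec.\ 6.1]{BKT3}, or \cite[Sec.\ 1.3]{T5}.

Let $[r,c]$ be the box in row $r$ and column $c$. Every diagram is
understood to contain all of row zero. Let $\nu'_c$ be the number of
parts of $\nu$ which are at least $c$, with $\nu'_0:=\infty$. Columns
$c\leq k$ and their boxes are called {\em left}, and the others {\em
right}. The {\em level} of $[r,c]$ is $r+k-c$ for a left box and
$r+c-\ka$ for a right box. Two boxes are {\em related} if they have
the same level. (In \cite{T4} this is called $k'$-related in type C
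and $(k-1)$-related in type D.) The bottom box of a right column $c$
has level
\[
h_c(\nu):=\nu'_c+c-\ka.
\]
Since $\nu$ is $k$-strict, $h_{c+1}(\nu)-h_c(\nu)$ equals $1$ if
$\nu'_c=\nu'_{c+1}$, and $0$ otherwise. A left box outside $\nu$ lies
below row $\nu'_{k+1}$, which shows the following.
\begin{itemize}
\item[($*$)] A left box outside $\nu$ has level at least
$h_{k+1}(\nu)$. Equality holds only in type D, when
$\nu'_k=\nu'_{k+1}$ and the box is $[\nu'_k+1,k]$.
\end{itemize}

\begin{defn}
Let $c$ be a right column with $\nu'_c=\nu'_{c+1}$. If
$\nu'_{c-1}>\nu'_c$, the {\em move at $c$} adds a box to column $c$;
this is a {\em right move}. If $\nu'_{c-1}=\nu'_c$, it adds a left box
of level $h_c(\nu)$, provided that the result is a partition; this is
a {\em left move}. In all other cases there is no move at $c$.
\end{defn}

An {\em arrow} $v\xrightarrow{a}s_av$ is a pair of Grassmannian
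elements with $\ell(s_av)>\ell(v)$, and a {\em path} is a sequence of
consecutive arrows. The {\em column} of a letter $a\neq\Box$ is
$\ka+a$, and that of $\Box$ is $k+1$. For a box $B$, put $\pi(B):=j$
if $B$ is in the left column $k+1-j$, and $\pi(B):=k+i$ if $B$ is a
right box in row $i$.

\begin{lemma}
\label{movelem}
There is an arrow from $w_\nu$ to $w_\rho$ whose letter has column $c$
if and only if the diagram of $\rho$ results from that of $\nu$ by the
move at $c$, and $\type(\nu)+\type(\rho)\neq 3$. If the letter is
$a\geq 1$ and the new box is $B$, then $|w_\nu(\pi(B))|=a$ and
$|w_\rho(\pi(B))|=a+1$.
\end{lemma}
\begin{proof}
Encode $v:=w_\nu$ by a string $\ep_1\ep_2\cdots$ in the symbols
$-<0<+$. Put $\ep_b:=0$ if $b\in\{|v_1|,\ldots,|v_k|\}$, and
$\ep_b:=\pm$ if $\pm b\in\{v_{k+1},v_{k+2},\ldots\}$. The string
determines $v$; in type D, the sign of $v_1$ is given by the parity of
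the number of minus signs. Let $r_b$ be the number of minus signs
after position $b$. By (\ref{shape}), the right and left columns of
$\nu$ have lengths
\begin{equation}
\label{cols}
\nu'_{\ka+b}=r_b, \qquad
\nu'_{k+1-j}=r_0+\#\{b<|v_j|\,:\,\ep_b=+\}=|v_j|+r_{|v_j|}-j.
\end{equation}
In particular, the first box missing from column $k+1-j$ has level
$|v_j|+r_{|v_j|}$.

Let $a\geq 1$. Left multiplication by $s_a$ exchanges $\ep_a$ and
$\ep_{a+1}$. The product is Grassmannian exactly when these symbols
differ, and is then longer than $v$ exactly when $\ep_a<\ep_{a+1}$. So
the arrows with letter $a$ are
\begin{equation}
\label{arrows}
(-,0)\to(0,-), \qquad (-,+)\to(+,-), \qquad (0,+)\to(+,0).
\end{equation}
By (\ref{cols}), the first two add a box to column $\ka+a$, in the row
$i$ with $v_{k+i}=-a$. The third adds a box of level $a+r_a$ to the
column $k+1-j$ with $|v_j|=a$. This proves the last assertion.

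Suppose that $c=\ka+a>k+1$. Then $\nu'_c=\nu'_{c+1}$ means
$\ep_{a+1}\neq -$, and $\nu'_{c-1}>\nu'_c$ means $\ep_a=-$. Hence the
right moves at $c$ are the first two cases of (\ref{arrows}). If
neither $\ep_a$ nor $\ep_{a+1}$ is a minus sign, then the weakly
increasing function $b\mapsto b+r_b$ takes the value $h_c(\nu)=a+r_a$
only at $b=a$. A left move therefore requires $\ep_a=0$, and by
(\ref{cols}) its box can be added if $\ep_{a+1}=+$ but not if
$\ep_{a+1}=0$. This is the third case. These arrows preserve the type,
since $a\geq 2$ in type D. Two typed partitions with the same diagram
are equal unless their types add up to $3$, so the lemma holds for
$c>k+1$.

Now let $c=k+1$. In type C, there is no left move, by ($*$), and there
is a right move exactly when $\ep_1=+$. This is also the condition for
an arrow with letter $0$, which changes $\ep_1$ to $-$ and adds a box
to column $k+1$.

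In type D, conjugation by $s_0$ reverses the sign of $\ep_1$ and keeps
the diagram. So the letters $1$ and $\Box$ together give the following
arrows on $(\ep_1,\ep_2)$:
\[
(\pm,0)\to(0,-), \qquad (\pm,+)\to(\mp,-), \qquad (0,+)\to(\pm,0).
\]
Here $\nu'_k>\nu'_{k+1}$ means $\ep_1\neq 0$, so as before the first
two cases are the right moves and the third is the left move. The
first case goes from either nonzero type to type $0$, and the third
from type $0$ to either nonzero type. The second keeps the parity of
the number of minus signs, and hence the type.
\end{proof}

\subsection{Strips and sweeps}

Let $\mu\subset\la$ be (typed) $k$-strict partitions. Call a right
column {\em idle} if it contains no box of $\la/\mu$. Among the bottom
boxes of the idle columns, let $R$ consist of those related to a left
box of $\la/\mu$, and $\A$ of the others.

\begin{defn}
The pair $\la/\mu$ is a {\em strip} if $\type(\la)+\type(\mu)\neq 3$
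and
\begin{itemize}
\item[(i)] $\la/\mu$ contains no $2\times 2$ square (that is, it lies
in the rim of $\la$), and no two of its right boxes share a column;
\item[(ii)] the boxes of $R$ have distinct levels;
\item[(iii)] any two boxes of $\la/\mu$ in one column are related to
exactly two boxes of $R$, and these lie in one row.
\end{itemize}
Divide $\A$ into connected components, joining boxes with a common
vertex. In type C, $n(\la/\mu)$ is the number of components which miss
column $k+1$. In type D, it is the number of components minus one.
\end{defn}

These are the $k$-horizontal strips of \cite{T1} and the typed
$k'$-horizontal strips of \cite{T3}. A {\em sweep} is a sequence of
{\em inward} moves, at strictly decreasing columns, followed by a
sequence of {\em outward} moves, at strictly increasing columns.
Either sequence may be empty. Types play no part in the next lemma.

\begin{lemma}
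\label{sweeplem}
There is a sweep from $\mu$ to $\la$ if and only if $\mu\subset\la$
and {\em (i)--(iii)} hold. The right columns at which such a sweep
makes no move are those which meet $\A$.
\end{lemma}
\begin{proof}
Consider a sweep from $\mu$ to $\la$. Between two moves at $c$, column
$c+1$ does not change. Both moves require columns $c$ and $c+1$ to
have equal length, so the first is a left move. Hence each right
column receives at most one box, and column $c$ has length $\mu'_c$
just before any move at $c$.

Suppose that a left box $B$ of level $d$ is added to $\nu$ by a move
at $c$. Since $\nu'_{c-1}=\nu'_c=\nu'_{c+1}$, we have
\begin{equation}
\label{sep}
h_c(\mu)=d, \qquad h_b(\nu)<d \ \text{ for } k<b<c, \qquad
h_b(\nu)>d \ \text{ for } b>c.
\end{equation}
Thus the bottom box of an idle column $b$ is related to $B$ if and
only if $b=c$. This proves (ii) and the last assertion of the lemma.

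Suppose that the box $B^*$ just below $B$ is also in $\la/\mu$. It has
level $d+1$, and is added later, at a column $c^*$. We have $c^*>c$
because $h_{c^*}(\mu)=d+1$. Since $h_{c+1}$ has already reached $d+1$,
(\ref{sep}) applied to $B^*$ gives $c^*=c+1$. This move must be
outward, so columns $c$ and $c+1$, which then both have length
$\mu'_{c+1}$, never change again. They are therefore idle and of equal
length, which gives (iii) for adjacent boxes, and hence for all. Any
left box added after $B^*$ has level $h_b(\mu)>d$ for some $b>c+1$. So
$B^*$ has no left box of $\la$ immediately to its right, and (i)
follows.

Conversely, assume (i)--(iii). The inequality $h_c(\la)\leq
h_{c+1}(\la)$ and (ii) give:
\begin{itemize}
\item[($**$)] If $c>k$, $\mu'_c>\mu'_{c+1}$, and column $c+1$ is idle,
then column $c$ is idle too. Their bottom boxes are related, so both
lie in $\A$.
\end{itemize}
We {\em attach} each right box of $\la/\mu$ to its own column, and
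each left box $B$ of level $d$ to the first right column $c$ with
$h_c(\mu)=d$. This column exists by ($*$), and satisfies
$\mu'_{c-1}=\mu'_c$ (use ($*$) again if $c=k+1$). By ($**$), a box of
$R$ related to $B$ must lie in column $c$. So by (iii), if the box
above $B$ is in $\la/\mu$, then it is attached to $c-1$, and columns
$c-1$ and $c$ are idle.

Call a left box of $\la/\mu$ {\em outward} if the box above it is in
$\la/\mu$, and a right box in column $c$ {\em outward} if
$\mu'_{c-1}=\mu'_c$. Call the remaining boxes {\em inward}. The left
boxes have distinct levels by (i), so at most two boxes are attached
to any column. If there are two, the left box is inward and the right
box is outward. List the inward boxes by decreasing attached column,
and then the outward boxes by increasing attached column. We show by
induction that each box $B$ in its turn is added by the move at its
attached column $c$. Let $\nu$ be the diagram just before this turn,
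so that $\nu'_c=\mu'_c$.

First we check that $\nu'_{c+1}=\nu'_c$. If $\mu'_{c+1}=\mu'_c$, any
box of $\la/\mu$ in column $c+1$ is outward, and comes after $B$. If
$\mu'_{c+1}=\mu'_c-1$, then column $c+1$ is not idle, by ($**$). Its
box is inward, and comes before $B$.

If $B$ is a right box, we need $\nu'_{c-1}>\nu'_c$. This is clear when
$B$ is inward. When $B$ is outward, the box to its left is the top box
of $\la/\mu$ in column $c-1$. It is either a right box attached to
$c-1$ or an inward left box, so it comes before $B$.

If $B$ is a left box, then it has level $h_c(\nu)$. Its left neighbor,
if in $\la/\mu$, is attached to a larger column and is inward by (i),
so it comes before $B$. If $B$ is outward, then the box above it is
attached to $c-1$, so also comes before $B$, and column $c-1$ is idle.
If $B$ is inward, then the box above it is in $\mu$, and column $c-1$
has not yet grown. (When $c=k+1$, the first new box in that column is
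$B$ itself, by ($*$).) In both cases $B$ can be added to $\nu$ and
$\nu'_{c-1}=\mu'_{c-1}=\nu'_c$, as required.
\end{proof}

\begin{prop}
\label{onevar}
For Grassmannian elements $w_\la$ and $w_\mu$ of $W_n$ or $\wt{W}_n$,
we have
\[
\langle G(t)\,\xi_{w_\mu},w_\la\rangle=\begin{cases}
2^{n(\la/\mu)}\,t^{|\la/\mu|} & \text{if $\la/\mu$ is a strip}, \\
0 & \text{otherwise}.
\end{cases}
\]
\end{prop}
\begin{proof}
The left side is nonzero exactly when some subword of the word
defining $G(t)$, read from right to left, labels a path from $w_\mu$
to $w_\la$. By Lemma \ref{movelem}, such a path gives a sweep. The
type can change only at a move at $k+1$, and no arrow joins types $1$
and $2$. If there are two moves at $k+1$, the first is a left move,
which starts from type $0$. Hence $\type(\la)+\type(\mu)\neq 3$, and
$\la/\mu$ is a strip by Lemma \ref{sweeplem}.

Conversely, given a strip, choose a sweep from $\mu$ to $\la$. Assign
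types to its intermediate diagrams so that $1$ and $2$ do not both
occur along the sweep. Lemma \ref{movelem} lifts it to a path, whose
letters belong to the rank $n$ group because they occur in a reduced
word for $w_\la$. They form a subword of the required kind, after
possibly exchanging the adjacent commuting letters $1$ and $\Box$.

For a strip, then, the left side equals $\langle
G(t),w\rangle=2^{e(w)}t^{|\la/\mu|}$, where $w:=w_\la w_\mu^{-1}$, by
Lemma \ref{powerlem}. By Lemma \ref{sweeplem}, $\ka+\supp(w)$ is the
set of right columns which miss $\A$. The bottom boxes of adjacent
right columns always touch. So the components of $\A$ alternate with
the maximal intervals of $\ka+\supp(w)$, and the last component is
infinite. In type C, match each interval with the component after it.
In type D, match each interval not containing $k+1$ with the component
before it. In both cases we get $e(w)=n(\la/\mu)$.
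\end{proof}

\begin{example}
In type C, let $k=1$, $\mu=(1)$, and $\la=(4,1)$. The left box $[2,1]$
is inward and attached to column $4$. The right box in column $2$ is
inward, and those in columns $3$ and $4$ are outward. The sweep visits
columns $4,2,3,4$ and passes through
$(1)\subset(1,1)\subset(2,1)\subset(3,1)\subset(4,1)$. Thus $w_\la
w_\mu^{-1}=s_2s_1s_0s_2$. The set $\A$ consists of the boxes $[0,c]$
with $c\geq 5$, and the coefficient in Proposition \ref{onevar} is
$2t^4$.
\end{example}

\subsection{Skew elements and the tableau formula}

A pair $(\la,\mu)$ is {\em compatible} if $w:=w_\la w_\mu^{-1}$ has
length $\ell(w_\la)-\ell(w_\mu)$, and such elements $w$ are called
{\em skew}. Proposition \ref{onevar} shows that every strip is
compatible. As in \cite{T4}, a strip $\rho/\nu$ is an {\em $x$-strip}
if $w_\rho w_\nu^{-1}$ has a reduced word $a_1>\cdots>a_r\geq 1$, and
a {\em $y$-strip} if it has a reduced word $1\leq a_1<\cdots<a_r$. In
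type D, the strip is {\em extremal} if $\rho$ and $\nu$ differ in
$\ell_k$ or in type.

Fix a compatible pair $(\la,\mu)$, and $n$ such that $w_\la$ lies in
$W_n$ or $\wt{W}_n$. We use the alphabet
\[
(n-1)'<\cdots<1'<1<2<3<\cdots<1''<\cdots<(n-1)''.
\]

\begin{defn}
\label{trit}
A {\em tritableau} $U$ of shape $\la/\mu$ is a chain of (typed)
$k$-strict partitions from $\mu$ to $\la$, with one step for each
symbol of the alphabet, in order. Each step is a strip, possibly
empty, whose boxes are filled with that symbol. The steps $p'$ are
$x$-strips and the steps $p''$ are $y$-strips. We also require:
\begin{itemize}
\item[(a)] if $p'$ occurs in the left column $k+1-j$, then
$p\leq|w_\mu(j)|$, and if $p''$ occurs there, then
$p\leq|w_\la(j)|-1$;
\item[(b)] if $p'$ occurs in a row $i\leq\ell_k(\mu)$, then
$p\leq\mu_i-\ka+1$, and if $p''$ occurs in a row $i\leq\ell_k(\la)$,
then $p\leq\la_i-\ka$;
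\item[(c)] in type D, the steps $p'$ and $p''$ with $p\geq 2$ are not
extremal.
\end{itemize}
Let $n(U)$ be the sum of $n(\rho/\nu)$ over the unprimed steps
$\rho/\nu$. Let $(xyz)^U$ be the product over all boxes of $x_p$,
$z_p$, or $-y_p$, according as the entry is $p'$, $p$, or $p''$.
\end{defn}

In type D, an unprimed entry is circled if its step ends in type $2$.
The filling then determines the chain, since primed steps preserve the
sign of the first entry of the signed permutation. So these are the
$k$-tritableaux and typed $k'$-tritableaux of \cite{T4}, subject to
Remark \ref{misprint} below.

\begin{thm}[{\cite[Thms.\ 2 and 3]{T4}}]
\label{main}
In types C and D, the skew element $w=w_\la w_\mu^{-1}$ satisfies
\[
\FS_w(Z;X,Y)=\sum_U 2^{n(U)}(xyz)^U,
\]
where $U$ runs over the tritableaux of shape $\la/\mu$.
\end{thm}
\begin{proof}
If $\Pi$ is the product in (\ref{def}), then
$\FS_w=\langle\Pi\,\xi_{w_\mu},w_\la\rangle$. Apply the factors of
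$\Pi$ to $\xi_{w_\mu}$ one at a time, from right to left. Only right
factors of $w_\la$ contribute along the way, and these are
Grassmannian. We obtain a sum over chains from $\mu$ to $\la$ with one
step $\rho/\nu$ for each symbol. Proposition \ref{onevar} gives the
weight of the step $p$, which comes from $G(z_p)$. The factor
$A_p(x_p)$ contributes $x_p^{|\rho/\nu|}$ if there is a path from
$w_\nu$ to $w_\rho$ whose letters increase and are at least $p$, and
zero otherwise. Such a path is unique, as its set of letters is
determined. The factor $\tilde{A}_p(y_p)$ likewise contributes
$(-y_p)^{|\rho/\nu|}$ for a path with decreasing letters. For $p=1$
these pairs $\rho/\nu$ are exactly the $x$-strips and the $y$-strips,
by Proposition \ref{onevar}. Since every strip is joined by a path,
any chain of strips ending at $\la$ stays in the rank $n$ group.

It therefore remains to show that, for a chain of strips, $x$-strips,
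and $y$-strips as in Definition \ref{trit}, conditions (a)--(c) are
together equivalent to
\begin{itemize}
\item[(F)] all letters used in the steps $p'$ and $p''$ are at least
$p$, for every $p$.
\end{itemize}
By (\ref{shape}), the bounds in (b) are $|w_\mu(k+i)|$ and
$|w_\la(k+i)|-1$. By Lemma \ref{movelem}, when a letter $a\geq 1$ adds
the box $B$, the entry in position $\pi(B)$ passes from absolute value
$a$ to $a+1$.

Assume (F). If $B$ is added in step $p'$, then all letters up to that
point are at least $p$ and so fix $1,\ldots,p-1$. Hence
$|w_\mu(\pi(B))|\geq p$. If $B$ is added by $a$ in step $p''$, then
its entry reaches absolute value $a+1>p$. The remaining letters of
this step are less than $a$, and those of later steps exceed $p$, so
$|w_\la(\pi(B))|>p$. This proves (a), and (b) for right boxes. That
suffices for (b), since a row $i\leq\ell_k(\mu)$ of $\la/\mu$ has no
left boxes, and a row $i\leq\ell_k(\la)$ ends in a right box. Letters
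$a\geq 2$ change neither $\ell_k$ nor the type, which gives (c).

Now suppose that (F) fails for some step $p'$, with $p$ maximal. The
first letter $a$ of this step is less than $p$; let $B$ be the box it
adds. All earlier letters exceed $p$, so they have not moved the entry
in position $\pi(B)$, and $|w_\mu(\pi(B))|=a<p$. If $B$ is a left box,
then (a) fails. If $B$ is a right box in row $i$, then
$w_\mu(k+i)=-a$. Either $i\leq\ell_k(\mu)$ and (b) fails, or we are in
type D with $a=1$, in which case the step increases $\ell_k$ and (c)
fails.

Finally, suppose that (F) fails for some step $p''$, with $p$ maximal.
The last letter $a$ of this step is less than $p$; let $B$ be the box
it adds. All later letters exceed $p$, so $|w_\la(\pi(B))|=a+1\leq p$.
Hence (a) or (b) fails.
\end{proof}

Setting $X=Y=0$ gives the formulas of \cite[Thm.\ 6]{T1} and
\cite[Thm.\ 4]{T3} for the Stanley functions of skew elements.

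\begin{remark}
\label{misprint}
In the arXiv version of \cite{T4} dated March 21, 2023, the type D
upper bound in (a) is printed as $|w_\la(j)-1|$. This differs from
$|w_\la(j)|-1$ only when $j=1$ and $w_\la(1)<0$, and in that case it
must be corrected. Take $k=2$, $n=4$, and $\la=(2,2)$, $\mu=(2,1)$,
both of type $2$. Then $w_\la=(-3,4,-1,2)$, $w_\mu=(-2,4,-1,3)$, and
$w=s_2$. The printed bound would allow the entry $3''$, although
$\DS_{s_2}=x_1+x_2-y_1-y_2+2\sum_i z_i$ does not involve $y_3$.
\end{remark}

\section{Tableau formula in type A}
\label{typeA}

Fix $m\geq 1$. For a partition $\la$ with at most $m$ parts, let
$\om_\la$ be the permutation with $\om_\la(j)=\la_{m+1-j}+j$ for
$j\leq m$ and $\om_\la(m+1)<\om_\la(m+2)<\cdots$. Let $\mu\subset\la$
and $\om_\la\in S_n$. An {\em $m$-bitableau} $U$ of shape $\la/\mu$
has entries in the alphabet $(n-1)'<\cdots<1'<1<\cdots<n-1$, weakly
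increasing along rows and down columns. No primed symbol is repeated
in a column, no unprimed symbol is repeated in a row, and the entries
of row $i$ lie in the interval $[(\mu_i+m+1-i)',\,\la_i+m-i]$. Let
$(xy)^U$ be the product of $x_p$ for each entry $p'$ and $-y_p$ for
each entry $p$.

\begin{thm}[{\cite[Thm.\ 1]{T4}}]
The skew permutation $\om=\om_\la\om_\mu^{-1}$ satisfies
\[
\AS_\om(X,Y)=\sum_U(xy)^U,
\]
where $U$ runs over the $m$-bitableaux of shape $\la/\mu$.
\end{thm}
\begin{proof}
Work in type C with $k:=m$. By (\ref{cols}), $\om_\la=w_{\la'}$, where
$\la'$ is the transpose of $\la$. On diagrams contained in the first
$k$ columns, Lemma \ref{movelem} says that the letter $a\geq 1$ adds a
left box of level $a$ whenever this is possible. In particular,
$(\la',\mu')$ is compatible. A skew diagram in these columns is an
$x$-strip exactly when its boxes can be added in strictly increasing
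order of level. Levels increase down columns and decrease along rows,
so this means that no two of its boxes share a row. In the same way,
it is a $y$-strip exactly when no two of its boxes share a column.

Now put $Z=0$ in Theorem \ref{main} for the shape $\la'/\mu'$,
transpose the tableaux, and write $p$ for $p''$. Condition (b) is
empty, and condition (a) with $j=m+1-i$ is the stated bound on row
$i$.
\end{proof}

\end{document}
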